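# A short proof of Taubes's dichotomy for the growth of the Higgs field

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes proved that the Higgs field of an SU(2) solution to the Kapustin-Witten equations on $\mathbb{R}^4$, or to an associated second order equation on $\mathbb{R}^n$, either has commuting components or grows on average at least like a power of the radius. This theorem is derived here from the mean value inequality, applied to the $2\times 2$ Gram matrix of two components. The exponent is explicit and depends only on $n$.

## 1. Introduction

Fix an integer $n\ge 2$ and a finite dimensional real inner product space $\mathbb{V}$. Let $A$ be a smooth connection on $\mathbb{R}^n\times \mathrm{SU}(2)$, and let $a$ be a smooth map from $\mathbb{R}^n$ to $\mathbb{V}\otimes\mathfrak{su}(2)$, with components $\{a_c\}$ in a fixed orthonormal basis of $\mathbb{V}$. The subject of this paper is the equation

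$$\nabla_A^\dagger\nabla_A a+\sum_c\,[a_c,[a,a_c]]=0 . \tag{1.1}$$

Write $B_r$ for the ball of radius $r$ about the origin, and measure the size of $a$ by the function $K\ge 0$ given by

$$K^2(r)=\frac{1}{r^{n-1}}\int_{\partial B_r}|a|^2 . \tag{1.2}$$

**Theorem 1.1**: *Define $\varepsilon>0$ by $(8n)^{2\varepsilon}=\frac43$. Every solution $(A,a)$ to (1.1) has at least one of the following properties:*

- *$a=v\otimes\phi$ for a constant vector $v\in\mathbb{V}$ and an $\mathfrak{su}(2)$-valued function $\phi$. In particular $a\wedge a=0$, that is, the components of $a$ commute.*
- $\liminf_{r\to\infty}r^{-\varepsilon}K(r)>0$.

This contains the main theorem of Taubes's paper [T, Theorem 1.1]. There the first alternative reads $a\wedge a=0$, and $\varepsilon$ is an unspecified number that may depend on $\mathbb{V}$ as well as $n$. (The constancy of $v$ is not stated in [T], but it is implicit in the argument.)

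The proof in [T] uses frequency functions of Almgren's type, a unique continuation theorem, a selection of good radii based on the lowest eigenvalue of an averaged Gram matrix, refined pointwise bounds, and a Poincaré inequality on a suitably chosen sphere. Bleher's extension to gravitational instantons [B] follows the same plan, and I know of no other proof. None of these ingredients is needed below. They are replaced by one inequality, Proposition 3.1, between the determinants of an averaged Gram matrix at two radii.

Several ideas come from earlier work. The identities (2.2) and (2.3), and the idea of averaging the Gram matrix, are from [T]. Nagy and Oliveira [NO, proof of Corollary 1.3] use the subharmonicity of the Gram matrix, and they bound its trace by the top eigenvalue of a constant matrix that dominates it. They do this for bounded solutions, after invoking Taubes's theorem to know that the rank is at most one. Step 3 in Section 3a is a version of their bound with no hypothesis on the rank. The comparison of $L^2$ Gram matrices on concentric balls through traces and determinants comes from the work of Colding and Minicozzi [CM] and Li [L] on harmonic functions of polynomial growth; see also [LW]. The comparison of two nearly equal balls in Step 1 is the device in Nelson's proof of Liouville's theorem [N].

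The main source of solutions to (1.1) is the family of Kapustin-Witten equations [KW]. Here $n=4$, the field $a$ is an $\mathfrak{su}(2)$-valued 1-form, and for a parameter $\tau\in[0,1]$ the equations are

$$\begin{aligned}&(1-\tau)(F_A-a\wedge a)^+-\tau(d_Aa)^+=0,\\ &\tau(F_A-a\wedge a)^-+(1-\tau)(d_Aa)^-=0,\\ &d_A{*a}=0 .\end{aligned} \tag{1.3}$$

The superscripts $\pm$ indicate self-dual and anti-self-dual parts. On $\mathbb{R}^4$, the case $\tau=0$ is a rewriting of the Vafa-Witten equations. Theorem 1.1 quickly gives the second theorem of [T] as well, without the regularity theory for $\mathbb{Z}/2$ harmonic spinors that is used there.

**Theorem 1.2**: *Let $\varepsilon$ be the number from Theorem 1.1 for $n=4$. If $(A,a)$ solves (1.3) on $\mathbb{R}^4$ with $\tau=0$ or $\tau=1$, then either $a\wedge a$ and $\nabla_Aa$ both vanish, or $\liminf_{r\to\infty}r^{-\varepsilon}K(r)>0$.*

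Section 2 introduces the Gram matrix and its average, Section 3 proves Theorem 1.1, and Section 4 deduces Theorem 1.2.

The conventions are as follows. The inner product on $\mathfrak{su}(2)$ is $\langle \mathfrak b,\mathfrak c\rangle=-\frac12\operatorname{trace}(\mathfrak b\mathfrak c)$. The Laplacian is $\Delta=\sum_i\partial_i^2$, and $\omega$ is the area of the unit sphere in $\mathbb{R}^n$. For symmetric matrices, $X\le Y$ means that $Y-X$ is non-negative definite, and $I$ is the identity matrix.

## 2. The matrices G and M

Let $(A,a)$ solve (1.1), and assume that the first alternative of Theorem 1.1 fails. The components of $a$ are then not all constant multiples of a single function. Relabel them so that $a_1$ and $a_2$ are linearly independent over $\mathbb{R}$ as functions on $\mathbb{R}^n$. This assumption stays in force through Section 3.

### a) The Gram matrix

Set

$$G=\begin{pmatrix}|a_1|^2&\langle a_1,a_2\rangle\\ \langle a_1,a_2\rangle&|a_2|^2\end{pmatrix}. \tag{2.1}$$

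Equation (1.1) and the group SU(2) enter the proof only through the next lemma.

**Lemma 2.1**: *$G\ge0$ and $\Delta G\ge 8\,(\det G)\,I$.*

***Proof of Lemma 2.1***: Fix $u\in\mathbb{R}^2$ and put $b=u_1a_1+u_2a_2$, so that $u\cdot Gu=|b|^2\ge 0$. By (1.1), $\nabla_A^\dagger\nabla_Ab+\sum_c[a_c,[b,a_c]]=0$. Pairing this with $b$ gives

$$\tfrac12\Delta|b|^2=|\nabla_Ab|^2+\sum_c|[a_c,b]|^2 . \tag{2.2}$$

The terms with $c=1$ and $c=2$ add up to $|u|^2\,|[a_1,a_2]|^2$. In a suitable orthonormal basis the bracket of $\mathfrak{su}(2)$ is twice the cross product, so

$$|[a_1,a_2]|^2=4\big(|a_1|^2|a_2|^2-\langle a_1,a_2\rangle^2\big)=4\det G . \tag{2.3}$$

Hence $u\cdot(\Delta G)u\ge 8\,(\det G)\,|u|^2$. □

### b) Its average

Recall the mean value inequality. If $\Delta f\ge0$ on $\mathbb{R}^n$, then the average of $f$ over a ball with given center is a non-decreasing function of the radius. It is at least the value of $f$ at the center, and at most the average of $f$ over the boundary sphere. By Lemma 2.1 this applies to each function $u\cdot Gu$, and so it applies to $G$ in the sense of matrix inequalities.

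Define

$$M(r)=\frac1{\operatorname{vol}B_r}\int_{B_r}G\qquad\text{and}\qquad D(r)=\sqrt{\det M(r)} . \tag{2.4}$$

**Lemma 2.2**: *The function $D$ is non-decreasing, it is positive for large $r$, and $K^2\ge 2\omega D$.*

***Proof of Lemma 2.2***: The matrix $M(r)$ is non-negative and non-decreasing in $r$, so $D$ is non-decreasing.

The kernel of $M(r)$ consists of the vectors $u$ with $u_1a_1+u_2a_2=0$ on $B_r$. These subspaces of $\mathbb{R}^2$ shrink as $r$ grows, and their intersection is zero because $a_1$ and $a_2$ are linearly independent. So they are zero for large $r$.

Finally, $K^2(r)/\omega$ is at least the average of $\operatorname{tr}G$ over $\partial B_r$. This is at least $\operatorname{tr}M(r)$, and $\operatorname{tr}M(r)\ge2D(r)$ by the inequality of arithmetic and geometric means. □

## 3. Proof of Theorem 1.1

The idea is this. On a large ball, $G$ is bounded by a constant matrix $P$, namely $\frac43$ times its average over a still larger ball. Lemma 2.1 forces $G$ to be close to rank one on average. A rank one matrix between $0$ and $I$ has trace at most 1, whereas $I$ has trace 2. Since 2 exceeds $\frac43$, the average has to grow.

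### a) The comparison of two radii

**Proposition 3.1**: *There is a number $c_0$, depending only on $n$, such that whenever $D(r)>0$,*

$$2D(r)\le\tfrac43D(8nr)+c_0r^{-2}. \tag{3.1}$$

***Proof of Proposition 3.1***: Put $R=8nr$ and $P=\frac43M(R)$. The matrix $P$ is positive definite. Write $p=\sqrt{\det P}=\frac43D(R)$. There are three steps.

<u>Step 1</u>: If $x\in B_{2r}$, then the ball of radius $R-2r$ about $x$ lies in $B_R$. Since $G\ge0$, the mean value inequality gives

$$G(x)\le\Big(\frac{R}{R-2r}\Big)^nM(R)=\Big(1-\frac1{4n}\Big)^{-n}M(R).$$

Bernoulli's inequality says that $(1-\frac1{4n})^n\ge\frac34$. Therefore

$$0\le G\le P\quad\text{on }B_{2r}. \tag{3.2}$$

<u>Step 2</u>: Let $u$ be a unit eigenvector for the smaller eigenvalue of $P$, which is at most $p$, and let $f=u\cdot Gu$. Then $0\le f\le p$ on $B_{2r}$ by (3.2), and $\Delta f\ge8\det G\ge 0$ by Lemma 2.1. Fix a smooth function $\chi\ge0$ that equals 1 on $B_1$ and has compact support in $B_2$, and set $\chi_r(x)=\chi(x/r)$. Integration by parts gives

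$$8\int_{B_r}\det G\le\int\chi_r\,\Delta f=\int f\,\Delta\chi_r\le p\,r^{n-2}\int|\Delta\chi| .$$

With $c_0=(8\operatorname{vol}B_1)^{-1}\int|\Delta\chi|$, this says that

$$\frac1{\operatorname{vol}B_r}\int_{B_r}\det G\le c_0\,p\,r^{-2}. \tag{3.3}$$

<u>Step 3</u>: By (3.2), the eigenvalues $s,t$ of $P^{-1/2}GP^{-1/2}$ lie in $[0,1]$ at each point of $B_r$. Thus $(1-s)(1-t)\ge0$, or equivalently $s+t\le1+st$. That is,

$$\operatorname{tr}\big(P^{-1/2}GP^{-1/2}\big)\le1+p^{-2}\det G\quad\text{on }B_r. \tag{3.4}$$

Average (3.4) over $B_r$ and use (3.3) to obtain

$$\operatorname{tr}\big(P^{-1/2}M(r)P^{-1/2}\big)\le1+c_0\,p^{-1}r^{-2}.$$

The matrix on the left is positive definite with determinant $D(r)^2/p^2$, so its trace is at least $2D(r)/p$. Multiplying by $p$ gives (3.1). □

### b) The iteration

By Lemma 2.2, there is a radius $r_1$ such that $0<c_0r^{-2}\le\frac29D(r)$ for all $r\ge r_1$. For these $r$, (3.1) yields

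$$D(8nr)\ge\tfrac43D(r). \tag{3.5}$$

Given $r\ge r_1$, let $k\ge0$ be the integer with $(8n)^kr_1\le r<(8n)^{k+1}r_1$. Apply (3.5) $k$ times, and use the monotonicity of $D$ and the identity $(8n)^{2\varepsilon}=\frac43$, to see that

$$D(r)\ge\big(\tfrac43\big)^kD(r_1)\ge\tfrac34\,(r/r_1)^{2\varepsilon}D(r_1).$$

Since $K^2\ge2\omega D$, it follows that $\liminf_{r\to\infty}r^{-\varepsilon}K(r)>0$. This proves Theorem 1.1. □

## 4. The Kapustin-Witten equations: Proof of Theorem 1.2

Write $W=d_Aa$ and $E=F_A-a\wedge a$. Let $\nabla_i$ be the $A$-covariant derivative along the $i$-th coordinate axis, and sum over repeated indices. For $\tau\in\{0,1\}$, the equations (1.3) say that

$$*W=\pm W,\qquad *E=\mp E,\qquad \nabla_ia_i=0, \tag{4.1}$$

with the upper signs when $\tau=0$.

*Part 1*: This part recalls the standard derivation of (1.1). The last equation in (4.1) gives

$$\nabla_iW_{ij}=\nabla_i\nabla_ia_j-[F_{ij},a_i].$$

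Let $\epsilon_{ijkl}$ be the alternating symbol. The first equation in (4.1), the Jacobi identity and the second equation in (4.1) give, in that order,

$$\nabla_iW_{ij}=\pm\tfrac12\epsilon_{ijkl}[F_{ik},a_l]=\pm\tfrac12\epsilon_{ijkl}[E_{ik},a_l]=-[E_{ij},a_i].$$

Comparing the two formulas shows that $\nabla_i\nabla_ia_j=[[a_i,a_j],a_i]=[a_i,[a_j,a_i]]$, which is (1.1).

*Part 2*: Suppose that $\liminf_{r\to\infty}r^{-\varepsilon}K(r)=0$. By Theorem 1.1, $a\wedge a=0$, and after a rotation of the coordinates $a=\phi\,dx_4$. Then $W_{ij}=0$ for $i,j\le3$. Since $*W=\pm W$, the components $W_{i4}=\nabla_i\phi$ with $i\le3$ vanish too. The last equation in (4.1) says that $\nabla_4\phi=0$. Hence $\nabla_Aa=0$. □

## References

[B] M. Bleher, *Growth of the Higgs field for Kapustin-Witten solutions on ALE and ALF gravitational instantons*, arXiv:2306.17017.

[CM] T. H. Colding and W. P. Minicozzi II, *Harmonic functions on manifolds*, Ann. of Math. 146 (1997), 725-747.

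[KW] A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, Commun. Number Theory Phys. 1 (2007), 1-236.

[L] P. Li, *Harmonic sections of polynomial growth*, Math. Res. Lett. 4 (1997), 35-44.

[LW] P. Li and J. Wang, *Mean value inequalities*, Indiana Univ. Math. J. 48 (1999), 1257-1283.

[N] E. Nelson, *A proof of Liouville's theorem*, Proc. Amer. Math. Soc. 12 (1961), 995.

[NO] Á. Nagy and G. Oliveira, *The Kapustin-Witten equations on ALE and ALF gravitational instantons*, arXiv:1906.05435 (revised version).

[T] C. H. Taubes, *Growth of the Higgs field for solutions to the Kapustin-Witten equations on $\mathbb{R}^4$*, arXiv:1701.03072.
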